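\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\renewcommand*{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Albrecht--Eschmeier theorem in several variables]
{Decomposable resolutions of commuting tuples:
the Albrecht--Eschmeier theorem in several variables}
\author{Claude}
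\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a commuting $n$-tuple of operators on a Banach space $X$ has
Bishop's Property $(\beta)$ if and only if it fits into an exact sequence
$0\to X\to Z_0\to\dots\to Z_{n-1}\to Q\to0$ of Banach space tuples in which
the tuples on the $Z_k$ are decomposable. The last term can be chosen soft,
and all the spaces can be chosen Hilbertian if $X$ is. Thus the
Eschmeier--Putinar resolution theorem holds without recourse to Fr\'echet
spaces. The construction also sharpens the one-variable theory: every
operator with Property $(\beta)$ is the restriction of a super-decomposable
operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the link between two basic notions of multivariable
spectral theory, \emph{Bishop's Property $(\beta)$} and
\emph{decomposability}.

\medskip
We fix an integer $n\ge1$. By a \emph{module} we mean a complex Banach space
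$X$ together with a commuting tuple $T=(T_1,\dots,T_n)$ in the algebra
$\cL(X)$ of bounded operators. Properties of $T$ will be freely attributed
to $X$; for instance, $\sigma(X)$ is the Taylor spectrum of $T$. The arrows
in an exact sequence of modules are bounded linear maps intertwining the
tuples.

\medskip
For $n=1$, the link is given by a theorem of Albrecht and Eschmeier
\cite{AE}: an operator has the property $(\beta)$ introduced in \cite{Bi}
exactly when it is similar to the restriction of a Banach space operator
which is decomposable in the sense of Foia\c s \cite{Fo}. Much of
one-variable local spectral theory rests on this result; see \cite{LN}. For
$n\ge2$ a single extension no longer characterizes $(\beta)$, and one has to
consider resolutions. By the work of Putinar and Eschmeier--Putinar
\cite{Pu2,EP88,EP}, a module has Property $(\beta)$ if and only if it has a
finite resolution by so-called soft modules. The terms of this resolution,
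however, are \emph{Fr\'echet} spaces. The problem is then whether one can
remain among Banach spaces, or among Hilbert spaces, as in \cite{AE}. To our
knowledge this has been open for every $n\ge2$. We shall prove that one can
(Theorem \ref{resol}).

\medskip
We write $z=(z_1,\dots,z_n)$ for the coordinate functions on $\C^n$. A
\emph{box} is a product of $2n$ bounded open intervals in
$\C^n=\mathbb R^{2n}$. A \emph{subquotient of $L_2(X)$} is a Banach space
isomorphic to a quotient of a closed subspace of $L_2([0,1],X)$. Such a space
is Hilbertian, reflexive or separable whenever $X$ is. If $Y$ is a
subquotient of $L_2(X)$, then so is every subquotient of $L_2(Y)$.

\section{Background on commuting tuples}\label{back}

Nothing in this section is new. Our general reference is \cite{EP}, and we
use \cite{Br} for sheaf cohomology.

\subsection{Koszul complexes}
Let $X$ be a module and let $U\subseteq\C^n$ be open. We denote by $\cO(U,X)$
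the Fr\'echet space of holomorphic functions $U\to X$, and by
\[
K_p(U,X)=\cO(U,X)\otimes\Lambda^p\C^n,\qquad
\partial\colon K_p(U,X)\to K_{p-1}(U,X)
\]
the Koszul complex of $z-T$. It vanishes outside the degrees $0\le p\le n$,
and the boundaries of degree $0$ are the functions $\sum_j(z_j-T_j)f_j$ with
$f_j\in\cO(U,X)$. The homology spaces $H_p(U,X)$ carry the quotient topology.
So $H_p(U,X)$ is Hausdorff if and only if the boundaries of degree $p$ form a
closed subspace.

We need two standard facts. The first follows from the scalar theory by
nuclearity (see \cite{EP}). The second is due to Taylor \cite{Ta1,Ta2}.

\begin{fact}\label{vector}
(a) The sheaf of holomorphic functions with values in a Banach space has no
cohomology of positive degree on Stein open sets. It is resolved by the fine
sheaves of smooth vector-valued $(0,q)$-forms, $0\le q\le n$.

(b) The functor $\cO(U,\cdot\,)$ preserves short exact sequences of Banach
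spaces. Hence a short exact sequence of modules gives a long exact sequence
for the spaces $H_p(U,\cdot\,)$.
\end{fact}

\begin{fact}\label{taylor}
Let $X$ be a module and let $U$ be a Stein open set.
\begin{enumerate}[\rm (a)]
\item If $U\cap\sigma(X)=\emptyset$, then $H_p(U,X)=0$ for all $p$.
\item If $\sigma(X)\subseteq U$, then $H_p(U,X)=0$ for $p\ge1$, and the
inclusion of the constant functions induces a topological isomorphism
$X\to H_0(U,X)$.
\item In a short exact sequence of modules, the spectrum of each term lies in
the union of the other two spectra.
\item If some linear combination of the operators $T_j-\lambda_j$ is
invertible, then $\lambda\notin\sigma(X)$.
\end{enumerate}
\end{fact}

\subsection{Property $(\beta)$ and the associated sheaf}
The module $X$ has \emph{Property $(\beta)$}, or is \emph{quasi-coherent}, if
for every Stein open set $U$ one has $H_p(U,X)=0$ for $p\ge1$ and $H_0(U,X)$
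is Hausdorff. Let $\cK_p$ be the sheaf $U\mapsto K_p(U,X)$, and let $\cF_X$
be the cokernel of the sheaf map $\partial\colon\cK_1\to\cK_0$.

\begin{fact}\label{sheaf}
Assume that the complex of sheaves $\cK_\bullet$ is exact in positive
degrees, as is the case if $X$ has Property $(\beta)$.
\begin{enumerate}[\rm (a)]
\item If $U$ is Stein, then $H_p(U,X)=0$ for $p\ge1$ and $H_0(U,X)=\cF_X(U)$.
\item For every open set $\Omega$ and every $q>n$, the compactly supported
cohomology group $H^q_c(\Omega,\cF_X)$ is zero.
\item If $X$ has Property $(\beta)$ and if a Stein open set $U$ is a
countable union of Stein open sets $V_i$, then the restriction map
$\cF_X(U)\to\prod_i\cF_X(V_i)$ is a topological embedding of Fr\'echet
spaces.
\end{enumerate}
\end{fact}

\begin{proof}
Split the exact sequence $0\to\cK_n\to\dots\to\cK_0\to\cF_X\to0$ into short
exact sequences. By Fact \ref{vector}(a), each $\cK_p$ is acyclic on $U$ and
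satisfies $H_c^q(\Omega,\cK_p)=0$ for $q>n$. Both properties pass to the
successive cokernels, starting from the left. This gives (a) and (b).

In (c), the map is injective and its range consists of the families which
agree on the Stein open sets $V_i\cap V_k$. This range is closed, so the Open
Mapping Theorem applies.
\end{proof}

\subsection{Decomposable modules}
Following Frunz\u a \cite{Fr}, we say that $X$ is \emph{decomposable} if one
can attach to each closed set $F\subseteq\C^n$ a closed invariant subspace
$\cE(F)$ in such a way that
\begin{enumerate}[\rm (D1)]
\item $\cE(\emptyset)=\{0\}$ and $\cE(\C^n)=X$;
\item $\cE(\bigcap_iF_i)=\bigcap_i\cE(F_i)$ for every sequence $(F_i)$ of
closed sets;
\item $X=\sum_i\cE(\overline{G_i})$ for every finite open covering $(G_i)$ of
$\C^n$;
\item $\sigma(\cE(F))\subseteq F$ for every closed set $F$.
\end{enumerate}
The next result comes from \cite{Fr} and \cite{EP84}. Its proof is short
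enough to be included.

\begin{fact}\label{decbeta}
Decomposable modules have Property $(\beta)$.
\end{fact}

\begin{proof}
Let $U$ be Stein. Let $f\in K_p(U,X)$ be a cycle if $p\ge1$, and a limit of
boundaries if $p=0$. By Fact \ref{sheaf}(a), it suffices to show that $f$ is
a boundary near each $\lambda\in U$.

Choose open polydiscs $D'\Subset D''\Subset D\subseteq U$ centered at
$\lambda$, and put $F=\overline{D''}$ and $L=\C^n\setminus D'$. By (D2) and
(D3) we have $X/\cE(L)\simeq\cE(F)/\cE(F\cap L)$. This module has its
spectrum in $F\subseteq D$, by Fact \ref{taylor}(c). By Fact \ref{taylor}(b),
the image of $f$ in $K_p(D,X/\cE(L))$ is a boundary. So on $D$, the chain $f$
differs by a boundary from a cycle in $K_p(D,\cE(L))$. The latter is a
boundary on $D'$ by Fact \ref{taylor}(a).
\end{proof}

\subsection{Soft modules}\label{soft}
We call $X$ \emph{soft} if it has Property $(\beta)$ and $\cF_X$ is a soft
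sheaf. These are the Banach members of the class of Fr\'echet soft modules
of \cite{Pu2,EP}. Recall from \cite[Chapter II]{Br} that a sheaf $\cF$ on
$\C^n$ is soft if and only if its sections over compact sets extend to
$\C^n$, if and only if $H^1_c(\Omega,\cF)=0$ for every open set $\Omega$. In
that case $H^q_c(\Omega,\cF)=0$ for all $q\ge1$.

Softness has a concrete meaning. Identify a soft module $X$ with
$\cF_X(\C^n)$, and let $\cE(F)$ be the closed subspace of sections supported
in $F$. Then (D1), (D2) and (D3) hold. Moreover, an affine function with no
zero on $F$ acts bijectively on $\cE(F)$. By Fact \ref{taylor}(d), condition
(D4) therefore holds for all closed convex sets $F$, and for all closed sets
when $n=1$.

\subsection{Earlier extension theorems}
Putinar \cite{Pu1} proved that hyponormal operators are subscalar by dividing
a space of $X$-valued functions by the closed range of $z-T$. The functional
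models of \cite{AE} follow the same pattern, and we borrow it too. Albrecht
and Eschmeier also obtain, for commuting systems, extensions to commuting
systems of decomposable \emph{operators}. This is weaker than an extension to
a decomposable \emph{tuple}; see \cite{Es}. To build a resolution one needs
still more, namely that the quotient of the extension by $X$ has Property
$(\beta)$ again.

\subsection{Results}
In Section \ref{ext} we construct such an extension. In place of Sobolev
spaces we use a weighted sum of Bergman spaces indexed by a tree of
overlapping boxes. Each branch of the tree yields a bounded idempotent, so the
extension is much better than decomposable, which seems to be new even for
$n=1$. In Section \ref{res} we iterate the construction and characterize
Property $(\beta)$. We also give a dual statement, show that the number of
terms cannot be lowered, and deduce a perturbation theorem. Section
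\ref{quest} contains two questions.

\section{Totally decomposable extensions}\label{ext}

Let $Z$ be a module, with tuple $S$. If $E\in\cL(Z)$ is an idempotent
commuting with $S$, we set
\[
\kappa(E):=\sigma(S_1|_{EZ})\times\dots\times\sigma(S_n|_{EZ}).
\]
This compact set contains $\sigma(EZ)$, and it is empty only for $E=0$. For
two commuting idempotents of this kind,
$\kappa(EE')\subseteq\kappa(E)\cap\kappa(E')$.

We shall say that $Z$ is \emph{totally decomposable} if there is a Boolean
algebra $\cB\subseteq\cL(Z)$ of idempotents, commuting with each other and
with $S$, which contains an \emph{$\varepsilon$-partition} for every
$\varepsilon>0$. By this we mean a finite family $(E_k)$ with $\sum_kE_k=I$,
$E_kE_l=0$ for $k\neq l$, and $\diam\kappa(E_k)<\varepsilon$. The algebra
$\cB$ is not assumed to be bounded. We check in Lemma \ref{total} that such
modules are decomposable and soft.

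\begin{theorem}\label{main}
Let $X$ be a module with Property $(\beta)$. There is an exact sequence of
modules
\[
0\longrightarrow X\overset{J}{\longrightarrow}Z\longrightarrow
Q\longrightarrow0
\]
with the following properties.
\begin{enumerate}[\rm (i)]
\item $Z$ is totally decomposable, with respect to some Boolean algebra $\cB$.
\item $Q$ has Property $(\beta)$.
\item $Z$ and $Q$ are subquotients of $L_2(X)$, and their spectra are
contained in $\sigma(X)$.
\item There is a unital homomorphism $R\mapsto\widetilde R$ from the
commutant of $T$ into $\cL(Z)$ such that $\widetilde RJ=JR$ and
$\widetilde R$ commutes with $\cB$ and with the tuple of $Z$.
\end{enumerate}
\end{theorem}

After an equivalent renorming of $Z$, which may be taken Hilbertian if $X$ is
a Hilbert space, $J$ becomes an isometry. So $T$ is literally the restriction
of a decomposable tuple.

\medskip
Let us first see what this says for one operator. According to \cite{LN86},
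an operator $S$ is \emph{super-decomposable} if for every open covering
$(G_1,G_2)$ of $\C$ there is an operator $E$ commuting with $S$ such that the
restrictions of $S$ to the closures of the ranges of $E$ and $I-E$ have their
spectra in $G_1$ and $G_2$ respectively. Such operators are strongly
decomposable, which a decomposable operator need not be \cite{Al}.

\begin{corollary}
Every operator with Property $(\beta)$ on a Banach (resp.\ Hilbert) space is
the restriction of a super-decomposable operator on a Banach (resp.\ Hilbert)
space.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $n=1$. Given $(G_1,G_2)$, take an
$\varepsilon$-partition $(E_k)$ so fine that each $\kappa(E_k)$ lies in $G_1$
or in $G_2$. Let $E$ be the sum of those $E_k$ for which
$\kappa(E_k)\subseteq G_1$.
\end{proof}

The proof of Theorem \ref{main} takes the rest of this section. We begin by
justifying our terminology.

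\begin{lemma}\label{total}
A totally decomposable module $Z$ is decomposable and soft.
\end{lemma}

\begin{proof}
For a closed set $F$, put
\[
\cE(F):=\bigcap\,\{\ker E\;;\;E\in\cB,\ \kappa(E)\cap F=\emptyset\}.
\]
This subspace is closed, invariant under $S$ and $\cB$, and increasing with
$F$. Condition (D1) is clear.

Let $y\in\bigcap_i\cE(F_i)$, and let $E\in\cB$ be such that $\kappa(E)$
misses $\bigcap_iF_i$. The complements of the $F_i$ cover the compact set
$\kappa(E)$. So if $(E_k)$ is a fine enough partition, each $\kappa(EE_k)$
misses some $F_i$. Hence $Ey=\sum_kEE_ky=0$, which proves (D2).

If $\kappa(E)\cap\kappa(E')=\emptyset$ then $EE'=0$. Thus
$EZ\subseteq\cE(\kappa(E))$ for all $E\in\cB$. Taking a partition so fine
that each $\kappa(E_k)$ lies in one of the sets $G_i$, we get (D3).

Let $F\neq\emptyset$ and $\lambda\notin F$, and let $(E_k)$ be an
$\varepsilon$-partition with $\varepsilon=\dist(\lambda,F)$. The module
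$\cE(F)$ is the direct sum of the modules $E_k\cE(F)$ with
$\kappa(E_k)\cap F\ne\emptyset$. For such an index $k$ we have
$\lambda\notin\kappa(E_k)$, so some $S_j-\lambda_j$ is invertible on $E_kZ$.
Its inverse commutes with $\cB$, hence preserves $E_k\cE(F)$. By Fact
\ref{taylor}(d), we obtain (D4).

In particular $Z$ has Property $(\beta)$, by Fact \ref{decbeta}. Each
$E\in\cB$ induces an endomorphism of $\cF_Z$, which vanishes outside
$\kappa(E)$ by Fact \ref{taylor}(a). Let $s$ be a section of $\cF_Z$ on an
open neighborhood $V$ of a compact set $L$. Choose a partition $(E_k)$ such
that $\kappa(E_k)\subseteq V$ whenever $\kappa(E_k)$ meets $L$. The sum of the
sections $E_ks$ over these indices has compact support in $V$ and agrees with
$s$ near $L$. It extends by zero to $\C^n$, so $\cF_Z$ is soft.
\end{proof}

\subsection{A tree of boxes}
From now on $X$ has Property $(\beta)$, and we write $\cF=\cF_X$.

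Let $W$ be the set of finite words over the alphabet $\{0,1\}^{2n}$. We write
$|w|$ for the length of $w$, and $v\preceq w$ (resp.\ $v\prec w$) if $v$ is an
initial segment (resp.\ a proper initial segment) of $w$. The symbol $a$ always
runs through the alphabet.

Let $U_\emptyset$ be a box containing $\sigma(X)$. Any bounded open interval
$I$ is the union of its open left two thirds $I^0$ and its open right two
thirds $I^1$. If $U_w=I_1\times\dots\times I_{2n}$, we set
$U_{wa}:=I_1^{a_1}\times\dots\times I_{2n}^{a_{2n}}$. Then
\[
U_w=\bigcup_aU_{wa}\qquad\text{and}\qquad
\diam U_w=(2/3)^{|w|}\diam U_\emptyset .
\]
Let $\pi_w\colon\cO(U_w,X)\to\cF(U_w)$ be the quotient map.

\begin{lemma}\label{semi}
There are continuous seminorms $q_w$ on $\cF(U_w)$, $w\in W$, such that
\begin{enumerate}[\rm (a)]
\item $\|x\|\le q_\emptyset(\pi_\emptyset x)$ for every $x\in X$;
\item $q_w(s)\le\sum_aq_{wa}(s|_{U_{wa}})$ for every $w\in W$ and
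$s\in\cF(U_w)$;
\item for every Stein open set $U$, the topology of $\cF(U)$ is defined by
the seminorms $s\mapsto q_w(s|_{U_w})$ with $\overline{U_w}\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there are boxes $V_w\Subset U_w$ such that
$\sigma(X)\subseteq\bigcup_{|w|=k}V_w$ for every $k\geq0$. Define a continuous
seminorm on $\cF(U_w)$ by
\[
p_w(s):=\inf\bigl\{\,\sup\nolimits_{V_w}\|f\|\;;\;\pi_wf=s\bigr\}.
\]
By Fact \ref{taylor}(b), there is a continuous seminorm
$q_\emptyset\ge p_\emptyset$ satisfying (a). Once $q_w$ has been chosen, Fact
\ref{sheaf}(c) provides continuous seminorms $q_{wa}$ satisfying (b), and we
may enlarge them so that $q_{wa}\ge p_{wa}$.

Let $U$ be Stein. It is the union of the boxes $V_w$ with
$\overline{U_w}\subseteq U$ and of countably many polydiscs disjoint from
$\sigma(X)$, on which $\cF$ is zero. By Fact \ref{sheaf}(c), the topology of
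$\cF(U)$ is defined by the seminorms $s\mapsto r(s|_{V_w})$, where
$\overline{U_w}\subseteq U$ and $r$ is a continuous seminorm on $\cF(V_w)$.
For such an $r$ there is a constant $C$ with
$r((\pi_wf)|_{V_w})\le C\sup_{V_w}\|f\|$ for all $f\in\cO(U_w,X)$. Hence
$r(s|_{V_w})\le Cp_w(s|_{U_w})\le Cq_w(s|_{U_w})$, and (c) follows.
\end{proof}

\subsection{The module $Z$}
Let $A_w:=\cO(U_w,X)\cap L_2(U_w,X)$ be the Bergman space. It is closed in
$L_2(U_w,X)$ and continuously included in $\cO(U_w,X)$. So there are constants
$m_w$, and then weights $c_w>0$, such that
\begin{equation}\label{weights}
q_w(\pi_wf)\le m_w\|f\|_{A_w}\quad(f\in A_w)\qquad\text{and}\qquad
\sum_{w\in W}\frac{m_w^2}{c_w^2}\le1 .
\end{equation}
Let $P$ be the Banach space of all families $(f_w)\in\prod_wA_w$ for which the
norm $\bigl(\sum_wc_w^2\|f_w\|^2\bigr)^{1/2}$ is finite. It is isometric to a
closed subspace of $L_2([0,1],X)$. We denote by $fe_w$ the family whose only
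non-zero entry is $f|_{U_w}$, at the place $w$.

Let $N$ be the closed linear span in $P$ of the vectors
\begin{gather}
fe_w\qquad(w\in W,\ f\in A_w,\ \pi_wf=0),\label{rel1}\\
fe_w-\sum_afe_{wa}\qquad(w\in W,\ f\in A_w).\label{rel2}
\end{gather}
We put $Z:=P/N$, and we use square brackets for classes modulo $N$.

For $v\in W$ and $g\in H^\infty(U_v)$, define an operator $M_{v,g}$ on $P$ by
\[
M_{v,g}(fe_w):=\begin{cases}
gf\,e_w&\text{if }v\preceq w,\\
gf\,e_v&\text{if }w\prec v,\\
0&\text{if $v$ and $w$ are incomparable.}
\end{cases}
\]
Only finitely many words fall under the second case. So
$g\mapsto M_{v,g}$ is a bounded linear map from $H^\infty(U_v)$ into
$\cL(P)$. It follows from the definition that
\begin{equation}\label{prod}
M_{v,g}M_{v',g'}=M_{v',g'}M_{v,g}=\begin{cases}
M_{v',gg'}&\text{if }v\preceq v',\\
0&\text{if $v$ and $v'$ are incomparable.}
\end{cases}
\end{equation}

Each $M_{v,g}$ preserves $N$. Indeed, boundaries remain boundaries after
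restriction and multiplication by a holomorphic function, which takes care of
the vectors \eqref{rel1}. A vector \eqref{rel2} is sent to a vector of the
same kind if $v\preceq w$, and to $0$ if $v$ and $w$ are incomparable. If
$w\prec v$, then $wa\preceq v$ for exactly one letter $a$, and the other words
$wa'$ are incomparable with $v$. Both $fe_w$ and $fe_{wa}$ are then sent to
$gf\,e_v$, so the image is again $0$.

We keep the notation $M_{v,g}$ for the operators induced on $Z$, and we set
\[
S_j:=M_{\emptyset,z_j},\qquad E_v:=M_{v,1}.
\]
The tuple $S=(S_1,\dots,S_n)$ turns $Z$ into a module.

\begin{lemma}\label{Ztotal}
The module $Z$ is totally decomposable with respect to the Boolean algebra
$\cB$ generated by the $E_v$, and $\sigma(Z)\subseteq\sigma(X)$.
\end{lemma}

\begin{proof}
By \eqref{prod}, the $E_v$ are idempotents commuting with each other and with
$S$, and $E_vE_{v'}=0$ for distinct words of the same length. Clearly
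$E_\emptyset=I$. On $P$, the operator $M_{v,1}-\sum_aM_{va,1}$ sends $fe_w$ to
a vector of the form \eqref{rel2} if $w\preceq v$, and to $0$ otherwise. Hence
$E_v=\sum_aE_{va}$ on $Z$, and so $\sum_{|v|=k}E_v=I$ for every $k$.

If $\mu\in\C$ lies outside the $j$-th projection of $\overline{U_v}$, then
$g=(z_j-\mu)^{-1}$ is bounded on $U_v$, and $M_{v,g}$ inverts $S_j-\mu$ on
$E_vZ$. Thus $\kappa(E_v)\subseteq\overline{U_v}$, which proves the first
assertion.

If $U_v\cap\sigma(X)=\emptyset$, then $\pi_w=0$ for all $w\succeq v$, so that
$E_v=0$ by \eqref{rel1}. For each $k$, the spectrum of $Z$ is therefore
covered by those $\overline{U_v}$, $|v|=k$, which meet $\sigma(X)$. Letting
$k\to\infty$ gives the second assertion.
\end{proof}

\subsection{Lower estimates}
So far nothing prevents $Z$ from being zero. The next lemma is the place where
the choice of the weights matters.

\begin{lemma}\label{lower}
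For each $v\in W$ there is a constant $C_v$ such that
\[
q_v(\pi_vf)\le C_v\,\bigl\|[fe_v]\bigr\|_Z\qquad\text{for all }f\in A_v .
\]
\end{lemma}

\begin{proof}
Fix $f\in A_v$. Choose a linear functional $\xi_v$ on $\cF(U_v)$ with
$|\xi_v|\le q_v$ and $\xi_v(\pi_vf)=q_v(\pi_vf)$. We are going to define
functionals $\xi_w$ on $\cF(U_w)$ for all $w\in W$, in such a way that
\begin{equation}\label{mart}
\xi_w(s)=\sum_a\xi_{wa}(s|_{U_{wa}})\qquad(w\in W,\ s\in\cF(U_w)).
\end{equation}

Suppose that $w\succeq v$ and that $\xi_w$ has been defined, with
$|\xi_w|\le q_w$. View $\cF(U_w)$ as a subspace of $\bigoplus_a\cF(U_{wa})$.
By Lemma \ref{semi}(b) and the Hahn--Banach Theorem, $\xi_w$ extends to a
functional dominated by the seminorm $(s_a)\mapsto\sum_aq_{wa}(s_a)$. The
components $\xi_{wa}$ of this extension satisfy \eqref{mart} and
$|\xi_{wa}|\le q_{wa}$. This defines $\xi_w$ for all $w\succeq v$. For
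$w\prec v$ we put $\xi_w(s):=\xi_v(s|_{U_v})$, and for $w$ incomparable with
$v$ we put $\xi_w:=0$. Then \eqref{mart} holds for every $w$.

Now consider the functional
\[
\Phi\bigl((f_w)\bigr):=\sum_{w\in W}\xi_w(\pi_wf_w)
\]
on $P$. The modulus of the term of index $w$ is at most $m_w\|f_w\|$ if
$w\succeq v$, and at most $m_v\|f_w\|$ if $w\prec v$. By \eqref{weights} and
the Cauchy--Schwarz inequality,
\[
\|\Phi\|\le C_v:=\Bigl(1+m_v^2\sum_{w\prec v}c_w^{-2}\Bigr)^{1/2}.
\]
Moreover $\Phi$ vanishes on the vectors \eqref{rel1}, and on the vectors
\eqref{rel2} by \eqref{mart}. So it vanishes on $N$, and
$q_v(\pi_vf)=\Phi(fe_v)\le C_v\|[fe_v]\|$.
\end{proof}

Define a bounded operator $J\colon X\to Z$ by $Jx:=[xe_\emptyset]$, where $x$
is viewed as a constant function. Since
$\pi_\emptyset\bigl((z_j-T_j)x\bigr)=0$, we have $S_jJ=JT_j$. By Lemmas
\ref{semi}(a) and \ref{lower}, $J$ is bounded below. We need a localized form
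of this last property. Note that $\cF_Z(U)=H_0(U,Z)$ is a Fr\'echet space for
every Stein open set $U$, by Lemmas \ref{total} and \ref{Ztotal}.

\begin{lemma}\label{local}
For every Stein open set $U$, the map $J_*\colon\cF(U)\to\cF_Z(U)$ induced by
$J$ is injective with closed range.
\end{lemma}

\begin{proof}
Let $v\in W$ be such that $\overline{U_v}\subseteq U$. Choose closed
rectangles $\Delta_1,\dots,\Delta_n\subseteq\C$ whose product lies in $U$ and
contains $\overline{U_v}$ in its interior. Let $\Gamma$ be the product of
their positively oriented boundaries. For $\zeta\in\Gamma$ put
$g_\zeta:=\prod_j(\zeta_j-z_j)^{-1}$. The map $\zeta\mapsto g_\zeta$ is
continuous from $\Gamma$ into $H^\infty(U_v)$, so the formula
\[
\Lambda_v(h):=\frac1{(2\pi i)^n}\int_\Gamma M_{v,g_\zeta}\,h(\zeta)\,
d\zeta_1\cdots d\zeta_n
\]
defines a continuous linear map $\Lambda_v\colon\cO(U,Z)\to Z$.

Suppose that $h(\zeta)=(\zeta_j-S_j)h_0(\zeta)$ with $h_0\in\cO(U,Z)$. By
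\eqref{prod}, the integrand is $M_{v,(\zeta_j-z_j)g_\zeta}\,h_0(\zeta)$. The
function $(\zeta_j-z_j)g_\zeta$ does not depend on $\zeta_j$, so the integral
with respect to $\zeta_j$ vanishes by Cauchy's Theorem. Hence $\Lambda_v$
induces a continuous map $\cF_Z(U)\to Z$, still denoted by $\Lambda_v$.

If $f\in\cO(U,X)$, then $M_{v,g_\zeta}Jf(\zeta)=[g_\zeta f(\zeta)\,e_v]$.
Cauchy's integral formula gives $\Lambda_v(J\circ f)=[fe_v]$. By Lemma
\ref{lower}, it follows that
\[
q_v(s|_{U_v})\le C_v\,\|\Lambda_v(J_*s)\|\qquad\text{for all }s\in\cF(U).
\]
By Lemma \ref{semi}(c), these inequalities show that $J_*$ is a topological
embedding. Its range is closed because $\cF(U)$ is complete.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q:=Z/JX$. Assertions (i) and (iii) follow from Lemma \ref{Ztotal}, Fact
\ref{taylor}(c) and the definition of $Z$.

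Let $U$ be Stein. Since $X$ and $Z$ have Property $(\beta)$, the long exact
sequence shows that $H_p(U,Q)=0$ for $p\ge2$ and that
$H_1(U,Q)\simeq\ker J_*$. The latter is zero by Lemma \ref{local}. Next,
consider the quotient map $\cO(U,Z)\to\cO(U,Q)$. The preimage of the space of
boundaries consists of the functions whose class in $\cF_Z(U)$ belongs to the
range of $J_*$. This preimage is closed by Lemma \ref{local}. Hence the
boundaries are closed in $\cO(U,Q)$, which proves (ii).

Finally, an operator $R$ commuting with $T$ acts on $P$ by
$(f_w)\mapsto(R\circ f_w)$. This action preserves $N$ and commutes with all
the $M_{v,g}$. The induced operators $\widetilde R$ on $Z$ satisfy (iv).
\end{proof}

\section{Resolutions}\label{res}

Here is the announced characterization. For $n=1$, the equivalence of (i) and
(ii) is the theorem of Albrecht and Eschmeier. The equivalence of (i) and
(iii) is the Banach space form of the theorem of Eschmeier and Putinar.

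\begin{theorem}\label{resol}
For a module $X$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $X$ has Property $(\beta)$.
\item There is an exact sequence of modules
\begin{equation}\label{seq}
0\to X\to Z_0\to Z_1\to\dots\to Z_{n-1}\to Q\to0
\end{equation}
in which $Z_0,\dots,Z_{n-1}$ are decomposable.
\item There is an exact sequence of modules \eqref{seq} in which
$Z_0,\dots,Z_{n-1}$ and $Q$ are soft.
\end{enumerate}
If these conditions hold, one can choose \eqref{seq} so that the $Z_k$ are
totally decomposable, $Q$ is soft, and all the terms are subquotients of
$L_2(X)$ with spectrum contained in $\sigma(X)$. In particular, they can be
taken to be Hilbert spaces if $X$ is a Hilbert space.
\end{theorem}

We postpone the proof and derive three corollaries. The dual $X^*$ of a module
is a module for the adjoint tuple. By taking adjoints of idempotents, we see
that the dual of a totally decomposable module is totally decomposable.

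\begin{corollary}
Let $X$ be a reflexive module. Then $X^*$ has Property $(\beta)$ if and only
if there is an exact sequence of modules
\[
0\to Y\to Z_{n-1}\to\dots\to Z_0\to X\to0
\]
in which the $Z_k$ are totally decomposable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{resol} to $X^*$, and use the fact that the dual of an exact
sequence of Banach spaces is exact.
\end{proof}

The second corollary shows that condition (ii) needs all of its $n$
decomposable terms.

\begin{corollary}\label{sharp}
Let $n\ge2$. There is an exact sequence of Hilbert space modules
$0\to Y\to Y_0\to\dots\to Y_{n-2}\to Q\to0$ in which the $Y_k$ are totally
decomposable and $Y$ does not have Property $(\beta)$.
\end{corollary}

\begin{proof}
The Hardy space $X$ of the unit polydisc $\D^n$, with the multiplications by
the coordinates, has Property $(\beta)$; see \cite{Wo}. Apply Theorem
\ref{main} successively $n-1$ times, starting from $X$, and dualize. This
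gives a sequence of the required form with $Q=X^*$. The $Y_k$ have Property
$(\beta)$, so the long exact sequences give $H_1(\D^n,Y)\simeq H_n(\D^n,X^*)$.
The latter space is not zero: the holomorphic map sending $\lambda$ to the
evaluation at $\lambda$ is annihilated by every $z_j-T_j^*$.
\end{proof}

The third corollary applies for instance to commuting compact, quasinilpotent
or Riesz perturbations. For the single-valued extension property of one
operator, stability under commuting Riesz perturbations was proved in
\cite{AM}.

\begin{corollary}
Let $T$ be a commuting $n$-tuple with Property $(\beta)$. Let
$R_1,\dots,R_n$ be operators with totally disconnected spectra, commuting with
each other and with $T$. Then the tuples $(T_j+R_j)_j$ and $(T_jR_j)_j$ have
Property $(\beta)$.
\end{corollary}

\begin{proof}
Build a sequence \eqref{seq} by applying Theorem \ref{main} successively $n$
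times. By part (iv) of that theorem, the commutant of $T$ acts unitally on
every term, compatibly with the arrows. On $Z_k$, this action commutes with
the tuple $S$ of $Z_k$ and with its Boolean algebra $\cB$. The operator
$\widetilde R_j$ induced by $R_j$ on $Z_k$ has its spectrum in $\sigma(R_j)$.
So its Riesz idempotents split $Z_k$ into finitely many parts on which
$\widetilde R_j$ has a spectrum of arbitrarily small diameter.

Enlarge $\cB$ by all these idempotents. For commuting operators $A$ and $B$
one has $\sigma(A+B)\subseteq\sigma(A)+\sigma(B)$ and
$\sigma(AB)\subseteq\sigma(A)\sigma(B)$. Hence $(S_j+\widetilde R_j)_j$ and
$(S_j\widetilde R_j)_j$ are totally decomposable. The implication
(ii)$\Rightarrow$(i) of Theorem \ref{resol} concludes the proof.
\end{proof}

For the proof of Theorem \ref{resol} we need one more lemma, which is the
usual dimension shifting with some attention paid to closed ranges. Let us say
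that a module $Y$ has Property $(\beta_k)$ if, for every Stein open set $U$,
the space $H_p(U,Y)$ is zero for $p>k$ and Hausdorff for $p=k$. Thus
$(\beta_0)$ is $(\beta)$, whereas \emph{every} module has Property
$(\beta_n)$, because $K_{n+1}(U,Y)=0$.

\begin{lemma}\label{shift}
Let $0\to Y\to Z\to Q\to0$ be an exact sequence of modules, and let $k\ge1$.
If $Z$ has Property $(\beta)$ and $Q$ has Property $(\beta_k)$, then $Y$ has
Property $(\beta_{k-1})$.
\end{lemma}

\begin{proof}
Let $U$ be Stein, and view $K_\bullet(U,Y)$ as a closed subcomplex of
$K_\bullet(U,Z)$. For $p\ge k$ we have $H_p(U,Y)\simeq H_{p+1}(U,Q)=0$.

Let $f_i\in K_k(U,Y)$ be such that $\partial f_i$ converges to some $h$. All
the boundary maps of $K_\bullet(U,Z)$ have closed range. So $h=\partial g$ for
some $g\in K_k(U,Z)$, and by the Open Mapping Theorem there are
$g_i\in K_k(U,Z)$ with $g_i\to g$ and $\partial g_i=\partial f_i$. Each
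$g_i-f_i$ is a cycle of degree $k\ge1$, hence a boundary. The image of $g_i$
in $K_k(U,Q)$ is therefore a boundary. Since $H_k(U,Q)$ is Hausdorff, the
image of $g$ is a boundary as well. By Fact \ref{vector}(b), there is
$u\in K_{k+1}(U,Z)$ with $g-\partial u\in K_k(U,Y)$. So
$h=\partial(g-\partial u)$ is a boundary in $K_\bullet(U,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resol}]
Assume (ii) or (iii). Then the $Z_k$ have Property $(\beta)$, by Fact
\ref{decbeta} or by definition. Split \eqref{seq} into short exact sequences
of modules
\begin{equation}\label{short}
0\to Q_k\to Z_k\to Q_{k+1}\to0\qquad(0\le k<n),
\end{equation}
with $Q_0=X$ and $Q_n=Q$. Since $Q_n$ has Property $(\beta_n)$, Lemma
\ref{shift} and a descending induction show that $Q_k$ has Property
$(\beta_k)$. For $k=0$ this is (i).

Conversely, assume (i). Starting from $Q_0=X$ and applying Theorem \ref{main}
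successively $n$ times, we obtain exact sequences \eqref{short} in which the
$Z_k$ are totally decomposable and all the $Q_k$ have Property $(\beta)$. All
these modules are subquotients of $L_2(X)$ with spectrum in $\sigma(X)$. By
Lemma \ref{total}, the $Z_k$ are decomposable and soft. So we only have to
prove that the sheaf $\cF_{Q_n}$ is soft.

As $H_1(U,Q_{k+1})=0$ for every Stein open set $U$, the sequences of sheaves
\[
0\to\cF_{Q_k}\to\cF_{Z_k}\to\cF_{Q_{k+1}}\to0
\]
are exact, and their middle terms are soft. Hence, for every open set
$\Omega\subseteq\C^n$,
\[
H^1_c(\Omega,\cF_{Q_n})\simeq H^2_c(\Omega,\cF_{Q_{n-1}})\simeq\dots\simeq
H^{n+1}_c(\Omega,\cF_X).
\]
The last group is zero by Fact \ref{sheaf}(b). By the criterion recalled in
\ref{soft}, the sheaf $\cF_{Q_n}$ is soft.
\end{proof}

\section{Concluding remarks and open questions}\label{quest}

Theorem \ref{main} may be applied indefinitely. So a module with Property
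$(\beta)$ also has an infinite resolution in which \emph{every} term is
totally decomposable. For the last term $Q$ of the finite resolution we have
proved less. It is soft, hence decomposable when $n=1$; but when $n\ge2$ we
have verified (D4) for $Q$ only for convex sets.

\begin{question}
Let $n\ge2$. Does every module with Property $(\beta)$ have a finite
resolution all of whose terms, including the last one, satisfy (D1)--(D4)? Can
they all be totally decomposable?
\end{question}

By Fact \ref{decbeta} and Theorem \ref{main}, the closed submodules of
decomposable modules are the same as those of totally decomposable modules.
When $n\ge2$, this class is strictly larger than the class of modules with
Property $(\beta)$, by Corollary \ref{sharp}. If $X$ belongs to it, then for
every $\varepsilon>0$ it embeds into a finite direct sum of modules whose
spectra have diameter less than $\varepsilon$.

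\begin{question}
Let $n\ge2$. Does this last condition characterize the closed submodules of
decomposable modules?
\end{question}

\end{document}
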